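\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
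\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title[Highest weight vectors of mixed tensor products]{Highest weight vectors of mixed tensor products\\ with arbitrary Kac modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_\la^{rt}$ be the tensor product of a finite dimensional Kac module $K_\la$ of $\mathfrak{gl}_{m|n}$ with $r$ copies of the natural module and $t$ copies of its dual. We construct a basis of the highest weight vectors of $M_\la^{rt}$ for all $m,n,r,t$ and all $\la$, typical or not. The highest weight vectors of a given weight form a multiplicity-free module over the affine walled Brauer algebra, and we list its composition factors in terms of crossingless matchings. We also prove that super Schur--Weyl duality holds for all $r,t$ if and only if $\la$ is typical. For the weights $\la_{pq}$ studied by Rui and Su, we determine exactly when their identification of highest weight spaces with cell modules remains true beyond the range $r+t\le\min\{m,n\}$.
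\end{abstract}

\maketitle

\section{Introduction}

Building on the higher super Schur--Weyl duality of Brundan and Stroppel \cite{BS4}, Rui and Su \cite{RS1} defined the affine walled Brauer algebra $\B^{\rm aff}_{r,t}$. It acts on
$$M_\la^{rt}=K_\la\otimes V^{\otimes r}\otimes W^{\otimes t},$$
where $K_\la$ is a Kac module of $\g=\mathfrak{gl}_{m|n}(\C)$, $V$ is the natural module and $W=V^*$. Hence it acts on the space $H_\xi^{rt}$ of highest weight vectors of weight $\xi$ in $M_\la^{rt}$. In \cite[Theorem~6.6, Proposition~6.9]{RS2} they gave a basis of $H_\xi^{rt}$ and identified this space with a cell module of the level two walled Brauer algebra $\B_{2,r,t}$. Their result has three hypotheses: $\la$ has the form $\la_{pq}=(p,\dots,p\,|\,{-q},\dots,-q)$, it is typical, and $r+t\le\min\{m,n\}$. The purpose of this paper is to classify the highest weight vectors without any of these hypotheses.

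Typicality is the most serious of the three. For typical $\la$, the highest weight vectors of $M_\la^{rt}$ correspond bijectively to highest weight vectors for the even part of $\g$, and the proof in \cite{RS2} rests on this. For atypical $\la$ the correspondence fails, and there are further highest weight vectors whose existence depends on the weight diagrams of $\la$ and $\xi$.

Our answer is as follows. The generalized eigenspaces of the Jucys--Murphy operators on $M_\la^{rt}$ are indexed by words $\bw$. Each word gives a crossingless matching $\tau(\bw)$ and a number $c(\bw)$ of circles. A bracket condition (Definition~\ref{adm}) singles out the matchings that are \emph{admissible} for $(\la,\xi)$, and
$$\dim H_\xi^{rt}=\sum_{\bw:\ \tau(\bw)\text{ admissible}}2^{c(\bw)}.$$
The main result, Theorem~\ref{main}, gives an explicit basis realizing this formula. Moreover, the simple modules of the image of $\B_{r,t}^{\rm aff}$ in $\End_\g(M_\la^{rt})$ are indexed by matchings (Theorem~\ref{simples}). Such a module occurs in $H_\xi^{rt}$ once if its matching is admissible, and does not occur otherwise (Theorem~\ref{factors}). The image is all of $\End_\g(M_\la^{rt})$ for every $r,t$ if and only if $\la$ is typical (Theorem~\ref{duality}). This extends \cite[Theorem~3.21]{BS4} and \cite[Theorem~4.6]{RS2}, which concern $\la_{pq}$. Finally, for typical $\la_{pq}$ and arbitrary $r,t$, the space $H^{rt}_\xi$ is the cell module of \cite{RS2} if and only if three explicit cell modules of ordinary walled Brauer algebras, with parameters $m$, $n$ and $q-p$, are simple (Theorem~\ref{cell}).

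We comment on earlier work. Rui and Song \cite{RSo} proved an analogue of the classification in \cite{RS2} for general linear Lie algebras at higher levels. The affine and cyclotomic algebras were placed in a categorical framework in \cite{BCNR}, and their representations were studied further in \cite{GRS}. The case $r=t=0$ of our problem concerns singular vectors of Kac modules. These were constructed in \cite{SHK}, and the parallel problem for Hermitian symmetric pairs was solved in \cite{BES}. We claim no novelty for this case, but include a short proof of the form we need (Lemma~\ref{homkac}).

The calculus of translation functors by crossingless matchings is due to Brundan and Stroppel \cite{BS2,BS4}, who applied it to ordinary walled Brauer algebras in \cite{BS5}; see \cite{Hi} for a recent account. The dimension formula alone could also be deduced from that calculus and the case $r=t=0$. For the basis and the composition factors we need the calculus inside the image of the affine walled Brauer algebra, which can be smaller than the centralizer. Proposition~\ref{key} provides this. The basis is then obtained from a Jantzen-type deformation (cf.\ \cite{SZ}) and from certain maps between Kac modules that become $\g$-homomorphisms only after translation.

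The paper is arranged as follows. Section~2 sets up the operators and translation functors. In Section~3 we show that the dimensions of their eigenspaces are governed by matchings. Section~4 treats simple modules and super Schur--Weyl duality. The highest weight vectors of $M_\la^{rt}$ are classified in Section~5. In Section~6 we specialize to $\la_{pq}$ and compare with cell modules.

\section{Affine walled Brauer algebras and translation functors}

Throughout, $m,n\ge1$ and $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=\mathfrak{gl}_m\oplus\mathfrak{gl}_n$ and $\g_1$ is spanned by the matrix units $E_{ij}$ with $i\le m<j$. A weight $\mu=\sum\mu_i\ep_i$ with $\mu_i\in\C$ is \emph{dominant} if $\mu_i-\mu_{i+1}\in\Z_{\ge0}$ for $i\neq m$. We fix a dominant $\la$ and only consider weights in $\la+\sum\Z\ep_i$. All $\g$-modules are finite dimensional weight modules. A vector of weight $\mu$ has the parity of $\lfloor{\rm Re}(\mu_{m+1}+\dots+\mu_{m+n})\rfloor$, so all homomorphisms are even.

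For dominant $\mu$, let $L^0_\mu$ be the simple $\g_0$-module with highest weight vector $v_\mu$. Let $K_\mu=U(\g)\otimes_{U(\g_0\oplus\g_1)}L_\mu^0$ be the Kac module and $L_\mu$ its simple head. We identify $\Hom_\g(K_\xi,N)$ with the space of highest weight vectors of weight $\xi$ in $N$. Let $\Pi_\pm$ be the product of the $mn$ matrix units in $\g_{\pm1}$, in a fixed order. We also use the opposite Kac module
$$K'_\mu=U(\g)\otimes_{U(\g_0\oplus\g_{-1})}\Pi_-L^0_\mu$$
and the homomorphism $\theta:K'_\mu\to K_\mu$ extending the inclusion of $\Pi_-L_\mu^0$. The two modules have the same character and the same central character.

Put
$$A(\mu)=\{\mu_i+1-i\mid 1\le i\le m\},\qquad B(\mu)=\{j-m-\mu_{m+j}\mid1\le j\le n\}.$$
These are subsets of $\mathbb I=(A(\la)\cup B(\la))+\Z$, which consists of one or two number lines. If there are two, all pictures below are drawn on each line separately. The \emph{core} of $\mu$ is the function $\gamma_\mu=1_{A(\mu)}-1_{B(\mu)}$ on $\mathbb I$. In the \emph{weight diagram} of $\mu$, a zero of $\gamma_\mu$ is labelled $\vee$ if it lies in $A(\mu)\cap B(\mu)$, and $\wedge$ otherwise. Two zeros are \emph{neighbours} if no zero lies between them. Recall that two dominant weights have the same central character if and only if they have the same core. The weight $\mu$ is \emph{typical} if no $\vee$ occurs. In this case $K_\mu$ is simple \cite{Kac}, so $\theta$ is an isomorphism.

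For a finite sequence $\bs$ of symbols $V,W$, let $V^\bs$ be the corresponding tensor product. The sequence of $r$ symbols $V$ followed by $t$ symbols $W$ is denoted by $(r,t)$. We number the factors of $N\otimes V^\bs$ by $0,1,2,\dots$. Let $\Omega=\sum_{i,j}(-1)^{[j]}E_{ij}\otimes E_{ji}$, where $[j]$ is the parity of the basis vector $v_j\in V$, and let $\Omega_{lk}$ be its action on the factors $l,k$. Define
$$\iota:\C\to V\otimes W,\quad 1\mapsto\textstyle\sum_i v_i\otimes\bar v_i,\qquad \pi:V\otimes W\to\C,\quad v_i\otimes\bar v_j\mapsto(-1)^{[i]}\delta_{ij},$$
where $\{\bar v_i\}$ is the dual basis. Then $\Omega$ is the signed flip on $V\otimes V$ and on $W\otimes W$, and $\Omega=-\iota\pi$ on $V\otimes W$.

\begin{definition}
Let $\cT(N)=\bigoplus_\bs N\otimes V^\bs$. Let $\A(N)$ be the locally unital algebra of operators on $\cT(N)$ generated by the projections $1_\bs$, the signed permutations of the factors of $V^\bs$, the maps $\iota,\pi$ applied in $V^\bs$, and $\Omega_{01}$. Put $\A=\A(K_\la)$ and $\B_\la^{rt}=1_{(r,t)}\A1_{(r,t)}$.
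\end{definition}

The generators are $\g$-homomorphisms and are natural in $N$. They define an action of the affine oriented Brauer category, whose endomorphism algebras are the affine walled Brauer algebras \cite{BCNR}. Thus $\B_\la^{rt}$ is the image of $\B^{\rm aff}_{r,t}$ in $\End_\g(M_\la^{rt})$, with parameters determined by the central character of $K_\la$. The generators $x_1,\bar x_1$ of \cite{RS1,RS2} act as $-\Omega_{01}$ and $-\Omega_{0,r+1}$. We use left modules, converting the right modules of \cite{RS2} by the anti-involution fixing the generators. An $\A(N)$-module $D$ is always the direct sum of finite dimensional spaces $1_\bs D$. The main example is
$$\cH_\xi(N)=\Hom_\g(K_\xi,\cT(N)),\qquad\text{with}\quad H_\xi^{rt}=1_{(r,t)}\cH_\xi(K_\la).$$

Define commuting operators on $N\otimes V^\bs$ by $X_k=\sum_{0\le l<k}\Omega_{lk}$ if the $k$-th factor is $V$, and $X_k=n-m-\sum_{0\le l<k}\Omega_{lk}$ if it is $W$. A \emph{word} $\bw$ is a sequence of letters $\sF_i,\sE_i$ with $i\in\mathbb I$. Its \emph{type} $\bs$ is obtained by replacing each $\sF_i$ by $V$ and each $\sE_i$ by $W$. Let $1_\bw\in\A(N)$ be the projection of $N\otimes V^\bs$ onto the simultaneous generalized eigenspace on which the eigenvalue of $X_k$ is the index of the $k$-th letter. Denote the image by $G_\bw N$.

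The functors $G_\bw$ are exact, and $G_{\bu\bv}=G_\bv G_\bu$. Let $\bw^*$ be obtained by reversing $\bw$ and interchanging $\sE$ and $\sF$. Then $G_{\bw^*}$ is left and right adjoint to $G_\bw$, the adjunctions being induced by contraction of tensor factors \cite{Br,BS4}.

A \emph{path} $T$ of type $\bs$ from $\mu$ to $\xi$ is a sequence of dominant weights $\mu=\mu^0,\mu^1,\dots,\mu^d=\xi$ such that $\mu^k-\mu^{k-1}$ is a weight of the $k$-th factor of $V^\bs$. Adding some $\ep_j$ either moves an element of $A$ from $i$ to $i+1$, or moves an element of $B$ from $i+1$ to $i$. We attach the letter $\sF_i$ to such a step, and $\sE_i$ to the reverse step. This defines the word $\bw(T)$. Pieri's rule, applied at each step, gives a $\g_0$-embedding $L^0_\xi\to L_\mu^0\otimes V^\bs$, unique up to a scalar. Let $u_T$ be the image of $v_\xi$. The $u_T$ form a basis of the $\g_0$-highest weight vectors of $L_\mu^0\otimes V^\bs$.

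\begin{lemma}\label{filt}
The module $K_\mu\otimes V^\bs$ has a filtration, stable under $\g$ and the $X_k$, whose sections are indexed by the paths $T$ of type $\bs$ starting at $\mu$. If $T$ ends at $\xi$, its section is $K_\xi$ and the image of $u_T$ is $v_\xi$. The idempotent $1_\bw$ acts on this section as $\delta_{\bw,\bw(T)}$. The same holds for $K'_\mu\otimes V^\bs$, with $K'_\xi$, $(\Pi_-\otimes1)u_T$ and $\Pi_-v_\xi$ in place of $K_\xi$, $u_T$ and $v_\xi$.
\end{lemma}

\begin{proof}
By the tensor identity, $K_\mu\otimes V$ is induced from $L_\mu^0\otimes V$. A composition series of this $(\g_0\oplus\g_1)$-module gives the filtration, and similarly for $W$. The operator $2\Omega$ is the Casimir element of the tensor product minus the Casimir elements of the two factors. So it preserves the filtration and is a scalar on each section. For $i\le m$ and $j\le n$, the resulting eigenvalue of $X_1$ is $\mu_i+1-i$ for the step $+\ep_i$, $j-m-\mu_{m+j}-1$ for $+\ep_{m+j}$, $\mu_i-i$ for $-\ep_i$, and $j-m-\mu_{m+j}$ for $-\ep_{m+j}$. These are the indices of the letters. Now tensor with the next factor and refine the filtration. The proof for $K'_\mu$ is the same.
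\end{proof}

\section{Crossingless matchings}

The aim of this section is to compute the dimensions of the spaces $1_\bw D$ in terms of pictures. The pictures are those of \cite{BS2,BS4}.

Let $\alpha_i=1_{\{i\}}-1_{\{i+1\}}$. A step with letter $\sF_i$ changes the core by $-\alpha_i$, and one with letter $\sE_i$ changes it by $\alpha_i$. Given an initial core, we call a word \emph{legal} if all the functions obtained successively in this way take values in $\{0,\pm1\}$. We call these functions cores as well. By Lemma~\ref{filt}, $1_\bw=0$ on $\cT(K_\mu)$ and $\cT(K'_\mu)$ unless $\bw$ is legal for $\gamma_\mu$. A legal letter $\sF_i$ changes the values at $(i,i+1)$ in one of four ways:
$$(1,0)\to(0,1),\qquad(0,-1)\to(-1,0),\qquad(0,0)\to(-1,1),\qquad(1,-1)\to(0,0).$$
Draw the old core below the new one. In the first two cases, called \emph{shifts}, join the old zero to the new zero. In the third case join the two old zeros by a \emph{cap}, and in the fourth join the two new zeros by a \emph{cup}. Draw vertical strands at all other zeros. The pictures for $\sE_i$ are these pictures turned upside down.

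Stack the pictures of the letters of $\bw$ from bottom to top. Let $c(\bw)$ be the number of circles, and let $\tau(\bw)$ be the crossingless \emph{matching} that remains when they are erased. It consists of caps, cups and through strands, and is determined by its two cores, its caps and its cups. A weight \emph{orients} an arc if it gives opposite labels to the two ends.

Inspecting single steps shows that paths with word $\bw$ are orientations of its picture. Hence the number of paths from $\mu$ to $\xi$ with word $\bw$ is
\begin{equation}\label{count}
\begin{cases}2^{c(\bw)}&\text{if $\mu$ orients the caps, $\xi$ orients the cups,}\\ &\text{and $\mu,\xi$ agree along the through strands of $\tau(\bw)$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The word $\sF_i\sF_{i-1}$ changes the values $(0,1,-1)$ at $(i-1,i,i+1)$ into $(-1,1,0)$. Its picture is a zigzag, so it has only through strands. We call this word and its reverse $\sE_{i-1}\sE_i$ \emph{exchanges}. A \emph{contraction} is a legal word obtained by concatenating shifts, exchanges and cap letters. It has no circles, and its matching has no cups. If $\mu$ orients the caps of a contraction $\ba$, we write $\mu^\ba$ for the end of the unique path from $\mu$ with word $\ba$. Its sequence of labels is that of $\mu$ with the ends of the caps deleted.

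\begin{lemma}\label{normal}
For each matching $\tau=\tau(\bw)$ there are contractions $\ba,\bb$ with $\tau=\tau(\ba\bb^*)$. The word $\ba\bb^*$ has no circles.
\end{lemma}

\begin{proof}
The ends of an innermost cap can be made adjacent by shifts and then joined by a cap letter. Repeating this gives a contraction from the bottom core having the caps of $\tau$. In the same way we get a contraction from the top core whose caps are the reflected cups of $\tau$. On each line, the two final cores have the same sum and the same number of zeros in a large interval. So they have equally many entries $1$ and equally many entries $-1$, and one is transformed into the other by shifts and exchanges.
\end{proof}

For each $\tau$ we fix such a pair $\ba=\ba_\tau$, $\bb=\bb_\tau$, and write $1_\tau=1_{\ba\bb^*}$ and $G_\tau=G_{\ba\bb^*}$. By adjunction,
\begin{equation}\label{adj}
1_\tau\cH_\xi(N)=\Hom_\g(K_\xi,G_\tau N)\cong\Hom_\g(G_\bb K_\xi,G_\ba N).
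\end{equation}

\begin{lemma}\label{contr}
Let $\ba$ be a contraction. Let $\mu$ have its initial core and $\nu$ its final core.
\begin{enumerate}
\item $G_\ba K_\mu\cong K_{\mu^\ba}$ if $\mu$ orients the caps of $\ba$, and $G_\ba K_\mu=0$ otherwise.
\item $G_\ba L_\mu\cong L_{\mu^\ba}$ if every cap reads $\vee\wedge$ in $\mu$ from left to right, and $G_\ba L_\mu=0$ otherwise.
\item $G_{\ba^*}K_\nu$ has a filtration whose sections are the $K_\eta$ with $\eta^\ba=\nu$, each occurring once. Its head is simple, and its top section is the one in which every cap reads $\vee\wedge$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the filtration in (3) follow from Lemma~\ref{filt} and \eqref{count}. For a cap letter, (2) is the known action of translation functors on simple modules; see \cite{Br} and \cite[Lemma~2.4 and \S2]{BS4}. For a shift or an exchange, (1) applies to both $\ba$ and $\ba^*$. By adjunction neither functor kills a simple module. Since $G_{\ba^*}G_\ba K_\mu\cong K_\mu$, comparing lengths shows that $G_\ba L_\mu$ is simple, and it is a quotient of $K_{\mu^\ba}$. This proves (2). The rest of (3) follows from $\Hom_\g(G_{\ba^*}K_\nu,L_\eta)\cong\Hom_\g(K_\nu,G_\ba L_\eta)$.
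\end{proof}

In the next proof, Step~1 is a numerical form of the passage from Heisenberg to Kac--Moody actions in \cite{BSW}. Step~2 uses skew Howe duality as in \cite{CKM}, and the redundancy of the Serre relations as in \cite{DGS}.

\begin{proposition}\label{key}
Let $N=K_\mu$ or $K'_\mu$, and let $D$ be any $\A(N)$-module. If $\bw$ is legal for $\gamma_\mu$, then
$$\dim1_\bw D=2^{c(\bw)}\dim1_{\tau(\bw)}D.$$
\end{proposition}

\begin{proof}
Put $d(\bw)=\dim1_\bw D$.

\smallskip\emph{Step 1.} Let $\bu$ be legal with final core $\gamma$, and let $\bv$ be any word. We claim that
\begin{equation}\label{comm}
d(\bu\sF_j\sE_i\bv)-d(\bu\sE_i\sF_j\bv)=\delta_{ij}\big(\gamma(i)-\gamma(i+1)\big)\,d(\bu\bv).
\end{equation}
For $D=\cT(N)$ this follows from Lemma~\ref{filt} by counting two-step paths.

In general, the flip $G_\bu N\otimes V\otimes W\to G_\bu N\otimes W\otimes V$ respects generalized central characters. It also commutes with the operators $X_k$ belonging to $\bu$ and $\bv$. If $i\ne j$, the core $\gamma+\alpha_i-\alpha_j$ determines $(i,j)$. So the flip conjugates $1_{\bu\sF_j\sE_i\bv}$ into $1_{\bu\sE_i\sF_j\bv}$, which proves \eqref{comm} in this case.

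Likewise, the flip identifies $D'=\bigoplus_i1_{\bu\sF_i\sE_i\bv}D$ with $\bigoplus_i1_{\bu\sE_i\sF_i\bv}D$. Let $X$ be the operator $X_k$ on $D'$ belonging to the displayed factor $V$. The corresponding operator on the second space becomes $X-\iota\pi$. Here $\iota$ and $\pi$ map between $D''=1_{\bu\bv}D$ and $D'$. Therefore
$$\prod_i(z-i)^{d(\bu\sE_i\sF_i\bv)-d(\bu\sF_i\sE_i\bv)}=\frac{\det_{D'}(z-X+\iota\pi)}{\det_{D'}(z-X)}=\det\nolimits_{D''}\big(1+\pi(z-X)^{-1}\iota\big).$$
Each $\pi X^a\iota$ is induced by a central element of $U(\g)$ acting on $G_\bu N$. These elements commute, and each has a single eigenvalue on $G_\bu N$. Hence the right side is $\beta(z)^{d(\bu\bv)}$ for a series $\beta(z)\in1+z^{-1}\C[[z^{-1}]]$ independent of $D$. If $G_{\bu\bv}N=0$, then $d(\bu\bv)=0$ and \eqref{comm} follows. Otherwise the case $D=\cT(N)$ shows that $\beta(z)=\prod_i(z-i)^{\gamma(i+1)-\gamma(i)}$, and \eqref{comm} follows again.

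\smallskip\emph{Step 2.} Let $I\subset\mathbb I$ consist of a large finite interval on each line, and let $\mathfrak{gl}_I$ be the corresponding sum of general linear Lie algebras. Let $\mathcal S$ be the algebra generated by elements $e_i,f_i$ (for $i,i+1\in I$) and orthogonal idempotents $\mathbf 1_\gamma$ ($\gamma\in\{0,\pm1\}^I$) with sum $1$, subject to
$$e_i\mathbf 1_\gamma=\mathbf 1_{\gamma+\alpha_i}e_i,\qquad f_i\mathbf 1_\gamma=\mathbf 1_{\gamma-\alpha_i}f_i,\qquad[e_i,f_j]=\delta_{ij}\textstyle\sum_\gamma(\gamma(i)-\gamma(i+1))\mathbf 1_\gamma.$$
Here $\mathbf 1_\gamma=0$ for all other $\gamma\in\Z^I$. A word gives an element of $\mathcal S\mathbf 1_{\gamma_\mu}$, its first letter acting first. By Step~1, $d$ is a well-defined linear form on $\mathcal S\mathbf 1_{\gamma_\mu}$.

The elements $e_i,f_i$ are nilpotent. Let $(a_{ij})$ be the Cartan matrix. For $i\ne j$, the element $({\rm ad}f_i)^{1-a_{ij}}f_j$ is killed by ${\rm ad}\,e_i$ and has negative weight for the $i$-th copy of $\mathfrak{sl}_2$. As ${\rm ad}f_i$ is nilpotent, this element is zero. The same holds with $e$ and $f$ interchanged. So $\mathcal S$ is a quotient of $U(\mathfrak{gl}_I)$.

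As a left module, $\mathcal S$ is integrable with weights in $\{0,\pm1\}^I$. It is therefore a sum of finite dimensional simple modules with highest weights in this set. All of these occur in $\bigwedge\C^I\otimes\bigwedge\C^I\otimes\det^{-1}$, so this is a faithful $\mathcal S$-module. Its monomial basis is indexed by the pairs $(A,I\setminus B)$ of subsets of $I$, that is, by all weight diagrams on $I$. In this basis a legal word acts by the matrix \eqref{count}. Hence $\bw=2^{c(\bw)}\ba_\tau\bb_\tau^*$ in $\mathcal S\mathbf 1_{\gamma_\mu}$, where $\tau=\tau(\bw)$. Applying $d$ gives the result.
\end{proof}

\section{Super Schur--Weyl duality}

In this section we classify the simple $\B_\la^{rt}$-modules and compare $\B_\la^{rt}$ with $\End_\g(M_\la^{rt})$. A \emph{$\la$-matching} is a matching with bottom core $\gamma_\la$ whose caps are oriented by $\la$. Let $\Lambda^{rt}_\la$ be the set of $\la$-matchings $\tau(\bw)$ with $\bw$ of type $(r,t)$.

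\begin{theorem}\label{simples}
The simple $\B_\la^{rt}$-modules are indexed by $\Lambda_\la^{rt}$. The module $D^\tau$ indexed by $\tau$ is characterized by
$$\dim1_\bw D^\tau=2^{c(\bw)}\delta_{\tau,\tau(\bw)}\qquad\text{for all legal $\bw$ of type $(r,t)$.}$$
\end{theorem}

\begin{proof}
If $\tau$ is not a $\la$-matching, then $1_\tau=0$ in $\A$. Otherwise $G_\tau K_\la=G_{\bb^*}K_{\la^\ba}$ has a simple head by Lemma~\ref{contr}. So its endomorphism algebra is local, and so is the finite dimensional subalgebra $1_\tau\A1_\tau$. Thus $\A1_\tau$ has a simple head $\cD^\tau$.

We claim that $\A1_\tau\cong\A1_\sigma$ forces $\tau=\sigma$. The generators of $\A$ are natural, so such an isomorphism gives natural transformations $\phi:G_\tau\to G_\sigma$ and $\psi:G_\sigma\to G_\tau$ which are mutually inverse at $K_\la$. The highest weights of the Kac sections of $G_\tau K_\la$ are obtained from one of them by orienting the cups of $\tau$ in all possible ways. This set is determined by the character, and it determines the cups. Hence $\tau$ and $\sigma$ have the same top core and the same cups.

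Choose $\xi$ with $\xi^\bb=\la^\ba$. By \eqref{adj}, $\Hom_\g(K_\xi,G_\tau K_\la)\ne0$, and $\psi\phi$ acts on it as the identity. Pass to the left adjoints $G_\tau^*$ and $G_\sigma^*$. We obtain a non-nilpotent endomorphism of $G_\tau^*K_\xi$ which factors through $G^*_\sigma K_\xi$. Both modules have simple heads by Lemma~\ref{contr}, so they are isomorphic. Comparing their Kac sections shows that $\tau$ and $\sigma$ have the same caps. This proves the claim.

It follows that $\dim1_\sigma\cD^\tau=\delta_{\sigma\tau}$, and Proposition~\ref{key} gives $\dim1_\bw\cD^\tau=2^{c(\bw)}\delta_{\tau,\tau(\bw)}$ for all legal words. The same proposition shows that every nonzero $\A$-module $D$ has $1_\tau D\neq0$ for some $\tau$. So the $\cD^\tau$ are all the simple $\A$-modules. The simple $\B^{rt}_\la$-modules are therefore the nonzero spaces $D^\tau=1_{(r,t)}\cD^\tau$.
\end{proof}

\begin{theorem}\label{duality}
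The homomorphism $\B_{r,t}^{\rm aff}\to\End_\g(M_\la^{rt})$ is surjective for all $r,t$ if and only if $\la$ is typical.
\end{theorem}

\begin{proof}
Suppose $\la$ is typical. Then it orients no cap or cup. By \eqref{adj}, $1_\tau\cH_\la(K_\la)$ is one-dimensional for the identity matching and zero for all other $\tau$. By Proposition~\ref{key}, $\cH_\la(K_\la)$ is a simple $\A$-module, so it is generated by the identity map of $K_\la$. Thus every homomorphism $K_\la\to K_\la\otimes V^\bs$ lies in $\A$. Every endomorphism of $M_\la^{rt}$ is obtained from such a homomorphism by tensoring with an identity map and contracting factors. So it lies in $\A$ too.

Suppose $\la$ is atypical. Choose a contraction $\ba_1$ which caps all the labels $\vee$ of $\la$ by caps reading $\vee\wedge$, and a contraction $\ba_2$ which does so by caps reading $\wedge\vee$. As in Lemma~\ref{normal}, we may assume that they have the same final core. This core belongs to a unique weight $\nu$, so $G_{\ba_1}K_\la\cong K_\nu\cong G_{\ba_2}K_\la$. After appending shifts followed by their reverses, both words have $r$ letters $\sF$ and $t$ letters $\sE$ for some $r,t$. Permuting tensor factors turns $1_{\ba_1}$ and $1_{\ba_2}$ into idempotents of $\B_\la^{rt}$ which are equivalent in $\End_\g(M_\la^{rt})$. They are not equivalent in $\A$, because only the first acts nontrivially on $\cD^{\tau(\ba_1)}$.
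\end{proof}

\section{Highest weight vectors in $M_\la^{rt}$}

The aim of this section is to determine $H^{rt}_\xi$. We first compute its dimension and composition factors, and then construct a basis.

\begin{definition}\label{adm}
Let $\tau$ be a matching with bottom core $\gamma_\nu$ and top core $\gamma_\xi$. Mark a through strand with ``$($'' if its ends are labelled $\wedge$ in $\nu$ and $\vee$ in $\xi$. Mark it with ``$)$'' if they are labelled $\vee$ in $\nu$ and $\wedge$ in $\xi$, and with ``$|$'' if the labels agree. We call $\tau$ \emph{admissible for $(\nu,\xi)$} if
\begin{enumerate}
\item $\nu$ orients the caps and $\xi$ orients the cups;
\item every maximal string of consecutive brackets in the sequence of marks is correctly matched.
\end{enumerate}
We write $\xi\preceq\nu$ if $\gamma_\xi=\gamma_\nu$ and the identity matching is admissible for $(\nu,\xi)$.
\end{definition}

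For example, the marks $|\,(\,(\,)\,)\,|\,(\,)\,|$ satisfy (2), whereas $|\,(\,|\,)\,|$ do not. Note that $\tau$ is admissible for $(\nu,\xi)$ if and only if $\xi^{\bb_\tau}$ and $\nu^{\ba_\tau}$ are defined and $\xi^{\bb_\tau}\preceq\nu^{\ba_\tau}$.

\begin{lemma}[cf.\ \cite{SHK,BES}]\label{homkac}
The space $\Hom_\g(K_\mu,K_\nu)$ is one-dimensional if $\mu\preceq\nu$, and zero otherwise.
\end{lemma}

\begin{proof}
We may assume $\gamma_\mu=\gamma_\nu$. We use induction on the number of brackets, the case $\mu=\nu$ being clear. For a pair of neighbours, let $\ba$ be a contraction whose only cap joins them, and write $G=G_\ba$, $G^*=G_{\ba^*}$. By Lemma~\ref{contr}, $K_\nu$ embeds in $G^*GK_\nu$ if the pair reads $\wedge\vee$ in $\nu$. Similarly, $K_\mu$ is a quotient of $G^*GK_\mu$ if the pair reads $\vee\wedge$ in $\mu$. In either case
\begin{equation}\label{ineq}
\dim\Hom_\g(K_\mu,K_\nu)\le\dim\Hom_\g(GK_\mu,GK_\nu).
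\end{equation}
If the pair is marked ``$(\,|$'' or ``$|\,)$'', then one of these cases applies and the other weight has equal labels on the pair. So the right side of \eqref{ineq} vanishes.

Hence, if $\Hom_\g(K_\mu,K_\nu)\ne0$, every maximal string of brackets begins with ``$($'' and ends with ``$)$''. It therefore contains a pair ``$(\,)$''. Deleting this pair does not affect condition (2). By \eqref{ineq} and induction, $\mu\preceq\nu$ and the dimension is one.

Conversely, let $\mu\preceq\nu$ and $\mu\ne\nu$. Choose a pair marked ``$(\,)$'', and let $\eta$ be obtained from $\nu$ by interchanging its labels on this pair. By Lemma~\ref{contr}(3) there is a non-split exact sequence
$$0\to K_\nu\to G^*K_{\nu^\ba}\to K_\eta\to0.$$
Induction and adjunction give a nonzero map $K_\mu\to G^*K_{\nu^\ba}$. If its image lies in $K_\nu$ we are done. Otherwise it induces a nonzero map $g_1:K_\mu\to K_\eta$. Adjunction also gives a nonzero map $g_2:K_\eta\to G^*K_{\nu^\ba}$, whose image lies in $K_\nu$ because the sequence does not split. Since $G$ kills neither $L_\mu$ nor $L_\eta$, both $Gg_1$ and $Gg_2$ are nonzero. As $GK_\eta\cong K_{\nu^\ba}\cong GK_\nu$, the map $Gg_2:GK_\eta\to GK_\nu$ is an isomorphism. Thus $g_2g_1\ne0$.
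\end{proof}

\begin{theorem}\label{factors}
Let $\la,\xi$ be dominant, and let $r,t\ge0$.
\begin{enumerate}
\item For a legal word $\bw$ of type $(r,t)$, the space $1_\bw H_\xi^{rt}$ has dimension $2^{c(\bw)}$ if $\tau(\bw)$ is admissible for $(\la,\xi)$, and is zero otherwise.
\item For $\tau\in\Lambda_\la^{rt}$, the multiplicity $[H_\xi^{rt}:D^\tau]$ is $1$ if $\tau$ is admissible for $(\la,\xi)$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{adj} and Lemmas~\ref{contr} and~\ref{homkac}, $\dim1_\tau\cH_\xi(K_\la)$ is $1$ for admissible $\tau$ and $0$ otherwise. So (1) follows from Proposition~\ref{key}, and (2) follows from (1) and Theorem~\ref{simples}.
\end{proof}

We now construct the vectors. Let $T$ be a path from $\mu$ to $\xi$ with word $\bw$. Put $R=\C[[z]]$ and $\varpi=\ep_1+\dots+\ep_m$. Replacing $\mu$ by $\mu+z\varpi$ deforms $K_\mu$ and $K'_\mu$ into $\g$-modules on $R\otimes K_\mu$ and $R\otimes K'_\mu$. Let $1_\bw(z)$ be the spectral idempotent of the deformed operators $X_k$ which lifts $1_\bw$. Define
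\begin{equation}\label{hT}
h_T=\text{the first nonzero coefficient of the power series }\ 1_\bw(z)\,\Pi_+\,(\Pi_-\otimes1)u_T .
\end{equation}
Here $\Pi_-$ acts on the deformed Kac module, and $\Pi_+$ acts on the whole tensor product.

\begin{lemma}\label{regular}
Fix $\mu,\xi,\bw$. As $T$ runs over the paths from $\mu$ to $\xi$ with word $\bw$, the $h_T$ are well-defined, linearly independent highest weight vectors of weight $\xi$ in $G_\bw K_\mu$.
\end{lemma}

\begin{proof}
Assume that such paths exist. By the tensor identity, $K'_{\mu+z\varpi}\otimes V^\bs$ is free over $R\otimes\bigwedge\g_1$ on the space $\Pi_-L^0_\mu\otimes V^\bs$. Hence its highest weight vectors of weight $\xi+z\varpi$ form a free $R$-module with basis $\Pi_+(\Pi_-\otimes1)u_S$, where $S$ runs over all paths of type $\bs$ from $\mu$ to $\xi$. Let $\cH'_R$ be the sum of these modules over all $\bs$. The same description holds at $z=0$, so $\cH'_R/z\cH'_R=\cH':=\cH_\xi(K'_\mu)$.

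By Lemma~\ref{filt}, the vector $1_{\bw(S)}\Pi_+(\Pi_-\otimes1)u_S$ has nonzero image in the section indexed by $S$. So these vectors also form a basis of $\cH'$. In particular, $\dim1_\bw\cH'=2^{c(\bw)}$ by \eqref{count}.

The deformed map $\theta$ is injective, since $\mu+z\varpi$ is typical for generic $z$. Let $J^k$ be the image in $\cH'$ of
$$\{h\in\cH'_R\mid(\theta\otimes1)h\text{ is divisible by }z^k\}.$$
By naturality of the generators, $J^k$ is an $\A(K'_\mu)$-submodule. Let $e$ be maximal such that $z^e$ divides $(\theta\otimes1)h$ for all $h\in1_\bw(z)\cH'_R$. By Nakayama's lemma, $1_\bw J^{e+1}\ne1_\bw\cH'$. Its dimension is a multiple of $2^{c(\bw)}$ by Proposition~\ref{key}, so $1_\bw J^{e+1}=0$. Thus $z^{-e}(\theta\otimes1)$ reduces modulo $z$ to an injection $1_\bw\cH'\to1_\bw\cH_\xi(K_\mu)$. It sends the above basis of $1_\bw\cH'$ to the vectors $h_T$.
\end{proof}

It remains to transport these vectors from $K_\mu$ to $K_\la$.

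\begin{definition}\label{admpath}
A path $T$ from $\mu$ to $\xi$ is \emph{$\la$-admissible} if $\gamma_\mu=\gamma_\la$, the matching $\tau=\tau(\bw(T))$ is admissible for $(\la,\xi)$, and every cap of $\tau$ reads $\vee\wedge$ in $\mu$.
\end{definition}

Let $T$ be such a path, and put $\ba=\ba_\tau$. Then $\mu^\ba\preceq\la^\ba$. Extend $\ba$ to a contraction $\bc=\ba\ba'$ by repeatedly capping neighbours $\vee\wedge$ of $\mu^\ba$ until no $\vee$ is left. We fix one choice of $\bc$ for each pair $(\mu,\tau)$. The weight $\nu=\mu^\bc$ is typical. The module $K_{\la^\ba}$ has the composition factor $L_{\mu^\ba}$, which $G_{\ba'}$ does not kill. Hence $G_\bc K_\la\cong K_\nu$.

Let $S$ be the path from $\la$ to $\nu$ with word $\bc$, and let $S'$ be the path from $\nu$ to $\mu$ with word $\bc^*$. Let $g:K_\nu\to G_\bc K_\la$ be the isomorphism $v_\nu\mapsto1_\bc u_S$. Let $\tilde g:G_{\bc^*}K_\nu\to K_\la$ be its adjoint, which is $g\otimes1$ followed by contraction of all factors $V$ and $W$. Set
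\begin{equation}\label{y}
y=\tilde g(1_{\bc^*}u_{S'})\in K_\la .
\end{equation}
This is a $\g_0$-highest weight vector of weight $\mu$. Let $\vartheta:K_\mu\to K_\la$ be the $(\g_0\oplus\g_{-1})$-homomorphism with $\vartheta(v_\mu)=y$. It need not commute with $\g_1$. Finally, define
\begin{equation}\label{vT}
v_T=1_{\bw(T)}(\vartheta\otimes1)h_T .
\end{equation}

\begin{lemma}\label{transport}
For $\bw=\bw(T)$, the map $1_\bw(\vartheta\otimes1):G_\bw K_\mu\to G_\bw K_\la$ is a $\g$-homomorphism. It is injective on highest weight vectors of weight $\xi$.
\end{lemma}

\begin{proof}
Write $G=G_\ba$, $G^*=G_{\ba^*}$. Let $\varphi':K_{\mu^\ba}\to GK_\la$ be a nonzero homomorphism, and let $\varphi:G^*K_{\mu^\ba}\to K_\la$ be its adjoint. By Lemma~\ref{contr}(3) there are surjections
$$P:=G_{\bc^*}K_\nu\longrightarrow G^*K_{\mu^\ba}\longrightarrow K_\mu$$
of modules with simple head $L_\mu$. Let $Q$ be the kernel of the second one, and put $Z=\varphi(Q)$. Since $Q$ lies in the radical, $Z\ne\im\varphi$. So $\varphi$ induces a nonzero homomorphism $\bar\vartheta:K_\mu\to K_\la/Z$.

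We have $\Hom_\g(P,K_\la)\cong\End_\g(K_\nu)=\C$. So $\tilde g$ is a nonzero multiple of the first surjection followed by $\varphi$. By Lemmas~\ref{filt} and~\ref{contr}(3), the vector $1_{\bc^*}u_{S'}$ generates $P$. It has weight $\mu$, so its image in $K_\mu$ is a nonzero multiple of $v_\mu$. After rescaling $\varphi$, it follows that $\bar\vartheta$ is the reduction of $\vartheta$ modulo $Z$.

We claim that $GZ=0$. The modules $GQ$ and $GG^*K_{\mu^\ba}$ are filtered by copies of $K_{\mu^\ba}$. They are therefore generated by highest weight vectors of weight $\mu^\ba$. By Lemma~\ref{homkac}, each of their images $GZ$ and $G(\im\varphi)$ is either $0$ or $\im\varphi'$. These images are different, since $\im\varphi/Z$ has the quotient $L_\mu$ and $GL_\mu\neq0$. This proves the claim, and also shows that $G\bar\vartheta\neq0$.

Thus $G_\tau Z=0$. Proposition~\ref{key}, applied to the $\A$-module $\cT(Z)$, gives $G_\bw Z=0$. Hence $G_\bw K_\la\cong G_\bw(K_\la/Z)$. Under this isomorphism the map in the statement is $G_\bw\bar\vartheta$, so it is a $\g$-homomorphism.

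The kernel $D$ of the map $\cH_\xi(K_\mu)\to\cH_\xi(K_\la/Z)$ induced by $\bar\vartheta$ is an $\A(K_\mu)$-module. Since $\xi^{\bb_\tau}=\mu^\ba$, \eqref{adj} identifies $1_\tau D$ with the set of endomorphisms of $K_{\mu^\ba}$ killed by composition with $G\bar\vartheta$. So $1_\tau D=0$, and $1_\bw D=0$ by Proposition~\ref{key}.
\end{proof}

\begin{theorem}\label{main}
Let $m,n\ge1$ and $r,t\ge0$, and let $\la,\xi$ be any dominant weights. The space $H_\xi^{rt}$ of highest weight vectors of weight $\xi$ in $K_\la\otimes V^{\otimes r}\otimes W^{\otimes t}$ has the basis
$$\{v_T\mid T\text{ is a $\la$-admissible path of type $(r,t)$ ending at }\xi\},$$
where $v_T$ is given by \eqref{hT}--\eqref{vT}.
\end{theorem}

\begin{proof}
Fix $\bw$ of type $(r,t)$ such that $\tau(\bw)$ is admissible for $(\la,\xi)$. The initial weight $\mu$ of a $\la$-admissible path to $\xi$ with word $\bw$ is uniquely determined: it reads $\vee\wedge$ on the caps and agrees with $\xi$ along the through strands. By \eqref{count} there are $2^{c(\bw)}$ such paths. By Lemmas~\ref{regular} and~\ref{transport}, their vectors $v_T$ are linearly independent elements of $1_\bw H_\xi^{rt}$. Now apply Theorem~\ref{factors}(1).
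\end{proof}

\begin{remark}\label{typ}
If $\la$ is typical, the $\la$-admissible paths are exactly the paths starting at $\la$. Since $\theta$ is then an isomorphism, the first paragraph of the proof of Lemma~\ref{regular} gives the simpler basis $\{\Pi_+(\Pi_-\otimes1)u_T\}$ of $H_\xi^{rt}$.
\end{remark}

The method also applies to simple modules. The case $\la=0$ below is the mixed tensor space itself.

\begin{coro}
The highest weight vectors of weight $\xi$ in $L_\la\otimes V^{\otimes r}\otimes W^{\otimes t}$ have as a basis the images of the $h_T$, where $T$ runs over the paths of type $(r,t)$ from $\la$ to $\xi$ all of whose caps read $\vee\wedge$ in $\la$.
\end{coro}

\begin{proof}
By \eqref{adj} and Lemma~\ref{contr}, $1_\tau\cH_\xi(L_\la)$ vanishes unless all caps read $\vee\wedge$ in $\la$ and $\xi^{\bb_\tau}=\la^{\ba_\tau}$. In that case the map $1_\tau\cH_\xi(K_\la)\to1_\tau\cH_\xi(L_\la)$ is an isomorphism of one-dimensional spaces. Apply Proposition~\ref{key} to the kernel and cokernel of $\cH_\xi(K_\la)\to\cH_\xi(L_\la)$, and use Lemma~\ref{regular}.
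\end{proof}

\section{Highest weight vectors in $M_{pq}^{rt}$}

In this section $\la=\la_{pq}$ with $p,q\in\C$, and $M_{pq}^{rt}=M_\la^{rt}$. We first simplify Theorem~\ref{main} in this case, and then compare $H_\xi^{rt}$ with cell modules.

The sets $A(\la)=\{p-m+1,\dots,p\}$ and $B(\la)=\{q-m+1,\dots,q-m+n\}$ are intervals. So the labels of $\la$ are $\cdots\wedge\vee^{\kappa}\wedge\cdots$, where $\kappa=|A(\la)\cap B(\la)|$. Put $y_0=v_\la$. For $1\le j\le\kappa$ put
$$y_j=\prod_{i,l}E_{m+l,i}\;v_\la,\qquad m-j-\max\{q-p,0\}<i\le m,\quad1\le l\le j+\max\{p-q,0\}.$$
Let $\la[j]$ be the weight of $y_j$. Its diagram is obtained from that of $\la$ by replacing the labels $\wedge^j\vee^j$ at the left end of the string of $\vee$'s by $\vee^j\wedge^j$. Thus $\la[j]\preceq\la$. The $\la[j]$-weight space of $K_\la$ is spanned by $y_j$. So Lemma~\ref{homkac} gives a $\g$-homomorphism $\vartheta_j:K_{\la[j]}\to K_\la$ with $v_{\la[j]}\mapsto y_j$.

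\begin{coro}\label{scalar}
For all $p,q,r,t$, the space $H^{rt}_\xi$ has the basis $\{(\vartheta_j\otimes1)h_T\}$. Here $0\le j\le\kappa$, and $T$ runs over the paths of type $(r,t)$ from $\la[j]$ to $\xi$ all of whose caps read $\vee\wedge$ in $\la[j]$.
\end{coro}

\begin{proof}
The caps of a $\la$-matching form two nested families, one around each end of the string of $\vee$'s. Once their ends are deleted, the only possible correctly matched string of brackets is $(\cdots(\,)\cdots)$, placed around the left end. So the $\la$-admissible paths are exactly those listed. The vector \eqref{y} is nonzero of weight $\la[j]$, so $\vartheta$ is a nonzero multiple of $\vartheta_j$.
\end{proof}

\begin{example}
Let $\g=\mathfrak{gl}_{2|1}$, $\la=0$ and $(r,t)=(1,0)$. Then $\kappa=1$ and $\la[1]=(0,-1\,|\,1)$. The admissible paths are $0\to\ep_1$, $\la[1]\to\la[1]+\ep_1$ and $\la[1]\to\la[1]+\ep_2$. So $K_0\otimes V$ has three independent highest weight vectors, although $V$ has only two for $\g_0$.
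\end{example}

From now on $\la_{pq}$ is typical, as in \cite{RS2}. This means that $p-q\notin\Z$, or $p-q\le-m$, or $p-q\ge n$. Suppose that $H_\xi^{rt}\ne0$. Let $\mu^{(1)}$ and $\nu^{(1)}$ be the partitions formed by the positive entries, and by the absolute values of the negative entries, among the first $m$ coordinates of $\xi-\la$. Define $\mu^{(2)}$ and $\nu^{(2)}$ in the same way from the last $n$ coordinates. Then $\mu=(\mu^{(1)},\mu^{(2)})$ and $\nu=(\nu^{(1)},\nu^{(2)})$ are bipartitions of $r_0=r-f$ and $t_0=t-f$ for some $f\ge0$. Put $H^{(j)}=H_\xi^{r_0+j,\,t_0+j}$.

Rui and Su attach to $\xi$ the cell module $C=C(f,\mu',(\nu^o)')$ of $\B_{2,r,t}$. Here $\mu'=(\mu^{(2)\prime},\mu^{(1)\prime})$ and $(\nu^o)'=(\nu^{(1)\prime},\nu^{(2)\prime})$, and a prime denotes the conjugate partition. Write $C_0$ for the corresponding module with $f=0$. Let $\mathfrak e^f\in\B_{2,r,t}$ be the diagram which acts as $\iota^f\pi^f$ on the last $f$ factors $V$ and the last $f$ factors $W$. We recall two facts from \cite[\S3]{RS2} and \cite[Proposition~6.10]{RS1}.
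\begin{itemize}
\item[(C1)] As a right $\B_{2,r_0,t_0}$-module, $\B_{2,r,t}\mathfrak e^f$ is generated by the elements obtained from $\mathfrak e^f$ by moving its $f$ upper arcs to arbitrary positions and putting at most one $x_k$ on each of them.
\item[(C2)] $C\cong\B_{2,r,t}\mathfrak e^f\otimes_{\B_{2,r_0,t_0}}C_0$, and $\dim C=2^f\binom rf\binom tf f!\,\dim C_0$.
\end{itemize}

For partitions $\alpha,\beta$, let $\Delta_j^\delta(\alpha,\beta)$ be the cell module of the ordinary walled Brauer algebra $\B_{|\alpha|+j,|\beta|+j}(\delta)$. It is spanned by configurations of $j$ arcs across the wall, with a vector of the Specht module $S^\alpha\boxtimes S^\beta$ on the free positions. Contracting two positions $k,\bar k$ on opposite sides of the wall gives a map $\pi_{k\bar k}:\Delta^\delta_j\to\Delta^\delta_{j-1}$.

\begin{lemma}\label{traceless}
Let $\delta\ne0$. Then $\Delta_f^\delta(\alpha,\beta)$ is simple if and only if the maps $\pi_{k\bar k}$ have no common kernel on $\Delta_j^\delta(\alpha,\beta)$ for $1\le j\le f$. In this case $\Delta_j^\delta(\alpha,\beta)$ is simple for all $j\le f$.
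\end{lemma}

\begin{proof}
If there are no common kernels, any nonzero vector can be contracted to a nonzero vector of the simple module $\Delta^\delta_0$. It therefore generates $\Delta^\delta_f$. Conversely, if $\Delta^\delta_f$ is simple, so are its idempotent truncations $\Delta^\delta_j$. For $j\ge1$ the common kernel is a submodule, and it is proper because $\delta\ne0$.
\end{proof}

Write $V=V_0\oplus V_1$ and $W=W_0\oplus W_1$ for the decompositions by parity. By Remark~\ref{typ}, taking the coefficient of $v_\la$ identifies $H^{(j)}$ with the space of $\g_0$-highest weight vectors of weight $\xi-\la$ in $V^{\otimes(r_0+j)}\otimes W^{\otimes(t_0+j)}$. This identification commutes with permutations, $\iota$ and $\pi$. Let $\Omega^+$ be the component of $\Omega$ in $\g_1\otimes\g_{-1}$.

\begin{lemma}\label{model}
Under this identification,
\begin{equation}\label{dot}
\Omega_{0k}=c_k-\sum_{l\ne0,k}\Omega^+_{lk},
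\end{equation}
where $c_k$ acts on the $k$-th factor by the scalars $p$, $q-m$, $n-p$, $-q$ on $V_0,V_1,W_0,W_1$ respectively. Moreover, $H^{(0)}\cong C_0$.
\end{lemma}

\begin{proof}
The component of $\Omega_{0k}$ in $\g_{-1}\otimes\g_1$ does not contribute to the coefficient of $v_\la$. The component in $\g_0\otimes\g_0$ contributes the scalars $p,q,-p,-q$. On a highest weight vector, the action of $\g_1$ on the factor $0$ is minus its action on the other factors. So $\Omega_{0k}^+$ contributes $-\sum_{l\ne0,k}\Omega^+_{lk}$, together with $-\sum_{a\le m<b}E_{ba}E_{ab}$ acting on the factor $k$. The last operator acts by the scalars $0,-m,n,0$. This proves \eqref{dot}.

All contractions vanish on $H^{(0)}$ for weight reasons, and so do the $\Omega^+_{lk}$ between a factor $V$ and a factor $W$. By Schur--Weyl duality, $H^{(0)}$ is induced, as an $\mathfrak S_{r_0}\times\mathfrak S_{t_0}$-module, from its subspace
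$$S^{\mu^{(2)\prime}}\boxtimes S^{\mu^{(1)}}\boxtimes S^{\nu^{(1)}}\boxtimes S^{\nu^{(2)\prime}}\ \subset\ V_1^{\otimes|\mu^{(2)}|}\otimes V_0^{\otimes|\mu^{(1)}|}\otimes W_0^{\otimes|\nu^{(1)}|}\otimes W_1^{\otimes|\nu^{(2)}|}.$$
Let $s_{lk}$ be the signed flip. The polynomial generators satisfy $-x_k=\Omega_{0k}+\sum_{1\le l<k}s_{lk}$, and similarly for $\bar x_k$. By \eqref{dot}, the elements $-x_k$ and $-\bar x_k$ preserve this subspace. They act on its four factors as the Jucys--Murphy elements shifted by $q-m$, $p$, $n-p$ and $-q$.

This is the usual description of the cell module $C_0$ as an induced module over degenerate affine Hecke algebras (cf.\ \cite{Va}). Indeed, put $a=|\mu^{(2)}|$. The cell generator $\mathfrak y_{\mu'}$ of \cite[Definition~3.2]{RS2} contains the factor $\prod_{i\le a}(x_i+p)$. So it is killed by $x_1+q-m$ if $a>0$, and, modulo higher cells, by $x_{a+1}+p$ if $a<r_0$. Under $\mathfrak S_a\times\mathfrak S_{r_0-a}$ it generates $S^{\mu^{(2)\prime}}\boxtimes S^{\mu^{(1)}}$. The generator $\bar{\mathfrak y}_{(\nu^o)'}$ behaves in the same way. Thus the induced module maps onto $C_0$, and the dimensions agree.
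\end{proof}

\begin{theorem}\label{cell}
Let $\la_{pq}$ be typical, let $r,t$ be arbitrary, and suppose $H_\xi^{rt}\ne0$. Then $H_\xi^{rt}\cong C(f,\mu',(\nu^o)')$ if and only if the three modules
$$\Delta_f^{m}(\mu^{(1)},\nu^{(1)}),\qquad\Delta_f^{n}(\mu^{(2)},\nu^{(2)}),\qquad\Delta_f^{q-p}(\mu^{(2)\prime},\nu^{(1)})$$
are simple.
\end{theorem}

\begin{proof}
\emph{Step 1.} In every degree there is an element $b$ of the level two walled Brauer algebra with $\pi b\iota=1$. If other factors $V$ or $W$ are present, take a transposition. Otherwise take a multiple of $1$ or of $\Omega_{01}$, noting that $\pi\iota=m-n$ and $\pi\Omega_{01}\iota=mp-nq$ are not both zero. These identities follow from the defining relations. Hence
$$\mathfrak e^f\in\mathfrak e^f\B_{2,r,t}\mathfrak e^f,\qquad \mathfrak e^fH^{(f)}=\iota^fH^{(0)}.$$
By (C2), $C$ is generated by $\mathfrak e^fC$. By (C2) and Lemma~\ref{model}, $C$ maps onto $\B_{2,r,t}\,\iota^fH^{(0)}$. So $H^{(f)}\cong C$ if and only if the dimensions agree and $H^{(f)}\subset\A H^{(0)}$. Since $\iota$ has a left inverse in $\A$, the last condition implies $H^{(j)}\subset\A H^{(0)}$ for all $j\le f$. It is therefore equivalent to
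\begin{equation}\label{gen}
H^{(j)}=\B_{2,r_0+j,t_0+j}\,\iota H^{(j-1)}\qquad\text{for }1\le j\le f.
\end{equation}

\emph{Step 2.} Write $\iota=\iota^0+\iota^1$ with $\iota^c(1)\in V_c\otimes W_c$. Let $\widetilde H^{(j)}$ be the space spanned by configurations of $j$ arcs, each coloured $0$ or $1$, with a vector of $H^{(0)}$ on the free positions. By (C2), $\dim\widetilde H^{(f)}=\dim C$. Replacing an arc of colour $c$ by $\iota^c$ gives a map $\widetilde H^{(j)}\to H^{(j)}$.

Fixing the parity of each position decomposes $\widetilde H^{(j)}$ into spaces
$$\Delta^m_{j_0}(\mu^{(1)},\nu^{(1)})\otimes\Delta^n_{j_1}(\mu^{(2)},\nu^{(2)}),\qquad j_0+j_1=j.$$
By mixed Schur--Weyl duality for $\mathfrak{gl}_m$ and $\mathfrak{gl}_n$ \cite{Ko}, the corresponding summand of $H^{(j)}$ is the tensor product of the simple heads. Up to signs, our map is the projection onto it. Hence $\dim H^{(f)}=\dim C$ if and only if the first two modules in the theorem are simple. Assume this from now on. Then $\widetilde H^{(j)}=H^{(j)}$ for all $j\le f$, by Lemma~\ref{traceless}.

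\emph{Step 3.} Let $k,l$ denote positions of factors $V$, and $\bar k,\bar l$ positions of factors $W$. Let $\iota_{k\bar k}$ insert $\iota$ at the positions $k,\bar k$, and put $\mathcal I=\sum\iota_{k\bar k}H^{(j-1)}$. By (C1), the right side of \eqref{gen} is $\mathcal I+\sum\Omega_{0k}\iota_{k\bar k}H^{(j-1)}$. Let $P_l^c$ be the projection of the factor $l$ onto its part of parity $c$. Formula \eqref{dot} gives
\begin{equation}\label{dotcup}
\Omega_{0k}\iota_{k\bar k}h=p\,\iota^0_{k\bar k}h+q\,\iota^1_{k\bar k}h-\sum_{l\ne k}s_{lk}\iota^0_{k\bar k}P^1_lh+\sum_{\bar l\ne\bar k}s_{\bar l\bar k}\iota^1_{k\bar k}P^0_{\bar l}h .
\end{equation}

Modulo $\mathcal I$, changing the colour of an arc changes the sign. So $H^{(j)}/\mathcal I$ is the space of uncoloured configurations, where we identify an uncoloured arc with an arc of colour $0$. Let $\bar h$ be the uncoloured image of $h$. An arc $(l,\bar l)$ of $h$ contributes to the first sum in \eqref{dotcup} if it has colour $1$, and to the second if it has colour $0$. In both cases its contribution modulo $\mathcal I$ is $-s_{lk}\iota_{k\bar k}\bar h$. Thus \eqref{dotcup} becomes $-R_{k\bar k}\bar h$, where
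$$R_{k\bar k}\bar h=\Big(q-p+\sum_ls_{lk}+\sum_{\bar l}s_{\bar l\bar k}\Big)\iota_{k\bar k}\bar h .$$
Here $l$ runs over the ends of the arcs of $\bar h$ and its free positions in $V_1$, and $\bar l$ runs over its free positions in $W_0$.

The free positions in $V_0$ and $W_1$ are not moved. Fixing them, and the vector they carry, decomposes $H^{(j)}/\mathcal I$ as a vector space into copies of $\Delta^{q-p}_j(\mu^{(2)\prime},\nu^{(1)})$. Give these modules the nondegenerate permutation-invariant forms for which distinct configurations are orthogonal. Then $R_{k\bar k}$ is the transpose of $\pi_{k\bar k}$. Indeed, its three terms correspond to the three cases in which $\pi_{k\bar k}$ does not kill a configuration: $\bar k$ is joined to $k$; $\bar k$ is joined to some $l\ne k$; or $\bar k$ is free and $k$ is joined to some $\bar l$.

So \eqref{gen} holds for a given $j$ if and only if the $\pi_{k\bar k}$ have no common kernel on $\Delta^{q-p}_j(\mu^{(2)\prime},\nu^{(1)})$. Since $q\ne p$, Lemma~\ref{traceless} completes the proof.
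\end{proof}

\begin{remark}
The three conditions can be checked using the known decomposition numbers of walled Brauer algebras \cite{CD,BS5}. The algebra $\B_{a,b}(\delta)$ is semisimple if $\delta\notin\Z$ or $|\delta|\ge a+b-1$ \cite{CDDM}. So the conditions hold for every $\xi$ when $r+t\le\min\{m,n\}+1$, which includes \cite[Proposition~6.9]{RS2}.

The third condition does not follow from the first two. Take $(m,n)=(1,2)$, $q-p=1$, $(r,t)=(2,1)$ and $\xi=\la_{pq}+\ep_2$. Then $H^{rt}_\xi$ and the cell module both have dimension $4$. They are not isomorphic, because $\Delta_1^1((1),\emptyset)$ is not simple.
\end{remark}

\begin{thebibliography}{CDDM}\small

\bibitem[BES]{BES} B.~Boe, T.~Enright and B.~Shelton, Determination of the intertwining operators for holomorphically induced representations of Hermitian symmetric pairs, \emph{Pacific J. Math.} \textbf{131} (1988), 39--50.

\bibitem[Br]{Br} J.~Brundan, Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 185--231.

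\bibitem[BCNR]{BCNR} J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds, A basis theorem for the affine oriented Brauer category and its cyclotomic quotients, \emph{Quantum Topol.} \textbf{8} (2017), 75--112.

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, Heisenberg and Kac--Moody categorification, \emph{Selecta Math.} \textbf{26} (2020), article 74.

\bibitem[BS2]{BS2} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra II: Koszulity, \emph{Transform. Groups} \textbf{15} (2010), 1--45.

\bibitem[BS4]{BS4} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup, \emph{J. Eur. Math. Soc.} \textbf{14} (2012), 373--419.

\bibitem[BS5]{BS5} J.~Brundan and C.~Stroppel, Gradings on walled Brauer algebras and Khovanov's arc algebra, \emph{Adv. Math.} \textbf{231} (2012), 709--773.

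\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, Webs and quantum skew Howe duality, \emph{Math. Ann.} \textbf{360} (2014), 351--390.

\bibitem[CD]{CD} A.~Cox and M.~De Visscher, Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra, \emph{J. Algebra} \textbf{340} (2011), 151--181.

\bibitem[CDDM]{CDDM} A.~Cox, M.~De Visscher, S.~Doty and P.~Martin, On the blocks of the walled Brauer algebra, \emph{J. Algebra} \textbf{320} (2008), 169--212.

\bibitem[DGS]{DGS} S.~Doty, A.~Giaquinto and J.~Sullivan, On the defining relations for generalized $q$-Schur algebras, \emph{Adv. Math.} \textbf{221} (2009), 955--982.

\bibitem[GRS]{GRS} M.~Gao, H.~Rui and L.~Song, Representations of weakly triangular categories, \emph{J. Algebra} \textbf{614} (2023), 481--534.

\bibitem[Hi]{Hi} S.~Hirota, A proof of the Jung--Kim conjecture on the centers of walled Brauer algebras, arXiv:2610.21576.

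\bibitem[Ka]{Kac} V.~Kac, Representations of classical Lie superalgebras, \emph{Lecture Notes in Math.} \textbf{676}, Springer, 1978, 597--626.

\bibitem[Ko]{Ko} K.~Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, \emph{Adv. Math.} \textbf{74} (1989), 57--86.

\bibitem[RSo]{RSo} H.~Rui and L.~Song, Mixed Schur--Weyl duality between general linear Lie algebras and cyclotomic walled Brauer algebras, arXiv:1509.05855.

\bibitem[RS1]{RS1} H.~Rui and Y.~Su, Affine walled Brauer algebras and super Schur--Weyl duality, arXiv:1305.0450.

\bibitem[RS2]{RS2} H.~Rui and Y.~Su, Highest weight vectors of mixed tensor products of general linear Lie superalgebras, arXiv:1402.1221.

\bibitem[SHK]{SHK} Y.~Su, J.~W.~B.~Hughes and R.~C.~King, Primitive vectors in the Kac-module of the Lie superalgebra $sl(m|n)$, \emph{J. Math. Phys.} \textbf{41} (2000).

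\bibitem[SZ]{SZ} Y.~Su and R.~B.~Zhang, Generalised Jantzen filtration of Lie superalgebras I, \emph{J. Eur. Math. Soc.} \textbf{14} (2012), 1103--1133.

\bibitem[Va]{Va} M.~Vazirani, Parameterizing Hecke algebra modules: Bernstein--Zelevinsky multisegments, Kleshchev multipartitions, and crystal graphs, \emph{Transform. Groups} \textbf{7} (2002), 267--303.

\end{thebibliography}
\end{document}
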